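\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{C_{\rm c}^\infty}

\begin{document}

\title{\bf\Large A Necessary and Sufficient Condition for Higher-Order
Brezis--Seeger--Van Schaftingen--Yung Formulae in Ball Banach Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
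\maketitle

\begin{abstract}
Let $X$ be a ball Banach function space on $\R^n$, $k\in\N$,
$q\in(0,\infty)$, and $\gamma\neq0$. We prove that the formula
\[
\sup_{\lambda>0}\lambda\left\|\left[\int_{\{h:\,|\Delta_h^kf(\cdot)|>
\lambda|h|^{k+\gamma/q}\}}|h|^{\gamma-n}\,dh\right]^{\frac1q}\right\|_X
\sim\left\|\nabla^kf\right\|_X
\]
holds \emph{if and only if} $X$ satisfies a testing condition that involves
only characteristic functions of dyadic cubes. The necessity holds for every
$X$. The sufficiency holds if the Hardy--Littlewood maximal operator is bounded
on $X$ and, for $\gamma\notin[-q,0]$, also if it is bounded on $X'$ or if $X$ is
rearrangement invariant. This covers all the spaces for which Hu, Li, Yang,
Yuan, and Zhang gave a sufficient condition, and examples show that the
assumptions cannot be dropped. We also determine exactly when the associated
limit exists in the norm of $X$. As applications, we characterize the $A_p$
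weights for which the formula holds with $q\ge p$, and we find the threshold for
mixed-norm Lebesgue spaces. The main tools are two packing estimates for the mean
oscillations of a $W^{1,1}_{\rm loc}$ function.
\end{abstract}

\tableofcontents

\section{Introduction}

All function spaces in this article are defined on $\R^n$. The Gagliardo
semi-norm with smoothness exponent $1$ is finite only for constants
\cite{B02}. Brezis, Van Schaftingen, and Yung \cite{BVY} discovered that its
weak-type version is equivalent to the Sobolev semi-norm. Together with Seeger
\cite{BSVY}, they placed this result and an earlier one of Nguyen \cite{Ng} in a
one-parameter family, known as the BSVY formula. It was carried over to ball
Banach function (for short, BBF) spaces in \cite{DLYYZ,ZYY,LYYZZ} and to
higher-order gradients by Hu et al.\ \cite{HLYYZ}. Later work treats two weights
\cite{PSSY}, metric measure spaces \cite{HYYZ}, and the exceptional parameters
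\cite{CYYZ}.

Fix $k\in\N$, $q\in(0,\infty)$, and $\gamma\in\R\setminus\{0\}$, and write
$b:=\gamma/q$. With
$\Delta_h^kf(x):=\sum_{j=0}^k(-1)^{k-j}\binom kjf(x+jh)$, let
\[
\Phi_\lambda f(x):=\lambda\left[\int_{\{h:\,|\Delta_h^kf(x)|>\lambda|h|^{k+b}\}}
|h|^{\gamma-n}\,dh\right]^{\frac1q},\qquad\lambda\in(0,\infty).
\]
Given a BBF space $X$, we denote by $\dot W^{k,X}$ the set of all
$f\in L^1_{\rm loc}$ whose weak derivatives of order $k$ belong to $X$. We say
that the \emph{BSVY formula holds in $X$} if
\begin{equation}\label{bsvy}
\sup_{\lambda\in(0,\infty)}\|\Phi_\lambda f\|_X\sim\|\nabla^kf\|_X
\quad\text{for all }f\in\dot W^{k,X}.
\end{equation}

Let $\M$ be the Hardy--Littlewood maximal operator,
$\Gamma_{1,q}:=\R\setminus[-q,0]$, and $\Gamma_{p,q}:=\R\setminus\{0\}$ for
$p>1$. Suppose that, for some $p\in[1,\infty)$,
\begin{equation}\label{Hp}
X^{\frac1p}\text{ is a BBF space and $\M$ is bounded on }(X^{\frac1p})'.
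\end{equation}
The main theorem of \cite{HLYYZ} then gives \eqref{bsvy} whenever
$\gamma\in\Gamma_{p,q}$ and
\begin{equation}\label{sub}
n\left(\frac1p-\frac1q\right)<k.
\end{equation}
If the norm of $X$ is absolutely continuous, it also gives
$\|\Phi_\lambda f\|_X\to\|\Psi f\|_X$ as $\lambda\to L_\gamma$. Here
$L_\gamma:=\infty$ for $\gamma>0$, $L_\gamma:=0^+$ for $\gamma<0$, and
\[
\Psi f:=\left[\frac1{|\gamma|}\int_{\mathbb S^{n-1}}|\partial_\xi^kf|^q\,
d\mathcal H^{n-1}(\xi)\right]^{\frac1q},\qquad
\partial^k_\xi f:=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\xi^\alpha\partial^\alpha f.
\]
(The coefficients $k!/\alpha!$ are not displayed in \cite{HLYYZ}. They matter
when $n,k\ge2$.)

The sharpness of \eqref{sub} is shown in \cite[Proposition 3.12]{HLYYZ} for
$X=L^p$ and $\gamma=-kq$. This leaves open the question of when \eqref{bsvy}
holds in a \emph{given} space. We answer it by means of the following condition.
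Let $\D$ be the set of dyadic cubes and $Q^\dagger:=7Q\setminus3Q$.

\begin{definition}\label{defT}
A BBF space $X$ satisfies the \emph{testing condition} (T) with parameters
$k,q,\gamma$ if there is a constant $C$ such that, for every finite set $\Pi$ of
pairs $(R,Q)\in\D\times\D$ with $R\subset Q$,
\[
\left\|\left[\sum_{Q\in\D}\ell(Q)^{\gamma}\,
\frac{|\bigcup_{R:\,(R,Q)\in\Pi}R|}{|Q|}\,\one_{Q^\dagger}\right]^{\frac1q}\right\|_X
\le C\left\|\max_{(R,Q)\in\Pi}\frac{\ell(Q)^{k+b}}{\ell(R)^k}\one_R\right\|_X.
\]
\end{definition}

Our main result reads as follows. The terminology is recalled in Subsection
\ref{ss-pre}.

\begin{theorem}\label{main}
Let $X$ be a BBF space, $k\in\N$, $q\in(0,\infty)$, and
$\gamma\in\R\setminus\{0\}$.
\begin{enumerate}[\rm(I)]
\item The lower estimate in \eqref{bsvy} always holds. If the upper estimate
holds for all $f\in\Cc$, then $X$ satisfies {\rm(T)}.
\item Assume one of the following:
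\begin{enumerate}
\item[\rm(A)] $\M$ is bounded on $X$;
\item[\rm(B)] $\gamma\notin[-q,0]$, and either $\M$ is bounded on $X'$ or $X$ is
rearrangement invariant.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item[\rm(i)] The BSVY formula holds in $X$ if and only if $X$ satisfies
{\rm(T)}.
\item[\rm(ii)] Suppose that $X$ satisfies {\rm(T)} and has an absolutely
continuous norm. Then
\begin{equation}\label{lim}
\lim_{\lambda\to L_\gamma}\|\Phi_\lambda f-\Psi f\|_X=0
\quad\text{for all }f\in\dot W^{k,X}
\end{equation}
if and only if $\gamma\notin(-kq,0)$ or
\begin{equation}\label{growth}
\lim_{r\to\infty}r^{-k-\frac nq}\|\one_{B(\mathbf0,r)}\|_X=0.
\end{equation}
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[\rm(i)]
\item Every pair $(X,\gamma)$ allowed in either part of
\cite[Theorem 1.1]{HLYYZ} satisfies (A) or (B); see Remark \ref{rem-incl}. In
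this whole setting, the sufficient condition \eqref{sub} is thus replaced by one
that is necessary and sufficient. Also, \eqref{lim} is stronger than the
convergence of the norms.
\item One might hope that (T) alone characterizes \eqref{bsvy} among all BBF
spaces. This is false. By Proposition \ref{counter}, the restriction on $\gamma$
in (B) cannot be removed, and the assumption on $X$ in (B) cannot be replaced by
translation invariance. Outside (A) and (B) we obtain no characterization.
\end{enumerate}
\end{remark}

In concrete spaces, (T) can be evaluated. For a weight $\upsilon$ and $d>0$,
consider the condition
\begin{equation}\label{doub}
\upsilon(tB)\le Ct^d\upsilon(B)\quad\text{for all balls $B$ and all }t\ge1.
\end{equation}

\begin{theorem}\label{weights}
Let $k\in\N$, $1\le p\le q<\infty$, $\upsilon\in A_p$, $\gamma\in\Gamma_{p,q}$,
and $D:=p(k+\frac nq)$.
\begin{enumerate}[\rm(i)]
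\item If $\gamma\ne-kq$, the BSVY formula holds in $L^p_\upsilon$ if and only if
\eqref{doub} holds with $d=D$.
\item If $\gamma=-kq$, it holds in $L^p_\upsilon$ if and only if \eqref{doub}
holds with some $d<D$.
\end{enumerate}
\end{theorem}

In the mixed-norm space $L^{\vec r}$, one takes the $L^{r_1}$ norm in $x_1$ first
and the $L^{r_n}$ norm in $x_n$ last.

\begin{theorem}\label{mixed}
Let $k\in\N$, $\vec r\in(1,\infty)^n$, $q\in(0,\infty)$, $\gamma\ne0$, and
\[
\kappa:=\sum_{i=1}^n\left(\frac1{\min\{r_1,\dots,r_i\}}-\frac1q\right)_+.
\]
If $\kappa<k$, then \eqref{bsvy} and \eqref{lim} hold for $X=L^{\vec r}$. If
$\kappa>k$, then \eqref{bsvy} fails.
\end{theorem}

The theorem of Hu et al.\ also follows, together with its endpoint.

\begin{corollary}\label{cor}
Let $X$ and $p$ satisfy \eqref{Hp} and let $\gamma\in\Gamma_{p,q}$. Under
\eqref{sub}, both \eqref{bsvy} and \eqref{lim} hold. If $n(\frac1p-\frac1q)=k$
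and $\gamma\ne-kq$, then \eqref{bsvy} holds. For $X=L^p$, \eqref{bsvy} fails for
all the remaining $q\in(0,\infty)$ and $\gamma\in\R\setminus\{0\}$.
\end{corollary}

\begin{remark}
\begin{enumerate}[\rm(i)]
\item The weighted result \cite[Theorem 5.3]{HLYYZ} requires $\upsilon\in A_r$
for some $r$ with $nr<D$. For $k=1$ and $q=p$, the same restriction appears in
the two-weight estimate \cite[Theorem 1.1]{PSSY}. For $\upsilon(x)=|x_1|^\beta$
with $0<\beta<p-1$, it reads $n+n\beta<D$. The exact condition is
$n+\beta\le D$, with strict inequality when $\gamma=-kq$. Condition \eqref{doub}
with $d=D$ is a balance condition of the kind used by Chanillo and Wheeden
\cite{CW}.
\item For $L^{\vec r}$, the condition in \cite[Subsection 5.5]{HLYYZ} is
\eqref{sub} with $p=\min_ir_i$. Theorem \ref{mixed} shows that the true threshold
depends on the order of the exponents.
\item For $\kappa=k$, and for $A_p$ weights with $q<p$, (T) is still the exact
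criterion, but we do not reduce it to a simpler one.
\end{enumerate}
\end{remark}

We now describe the proof. The necessity of (T) is obtained from sums of bumps
with random signs. For the sufficiency, the pigeonhole argument of
\cite{LYYZZ,HLYYZ} loses a small power of the ratio of two scales, which an exact
criterion cannot afford. We keep that argument at the base point $x$ only. At the
points $x+jh$ we use a good-$\lambda$ inequality in the manner of \cite{FS,DS}.
Under (A), this is enough.

Under (B), the space may behave like $L^1$, and the mean oscillations of
$\nabla^{k-1}f$ must first be replaced by a sequence with a Carleson-type packing
property. We prove two packing estimates for this purpose. Lemma \ref{coarea}
generalizes the inequality of Cohen et al.\ \cite{CDDD}. As in \cite{CDDD} and in
Weigt's work \cite{W}, its proof uses the coarea formula and the relative
isoperimetric inequality. Lemma \ref{defect}, which we need for $k\ge2$, controls
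the cubes on which the oscillation is much larger than on an ancestor. It rests
on summing the defect in the triangle inequality over all scales, an idea related
to the non-monotonicity estimates of Cheeger, Kleiner, and Naor \cite{CKN}.

The rest of the article is arranged as follows. Section \ref{s2} contains the
preliminaries and equivalent forms of (T). Section \ref{s3} is devoted to the
packing estimates. Theorem \ref{main} is proved in Section \ref{s4}, and its
applications in Section \ref{s5}.

We close with some conventions. Cubes are half-open and have edges parallel to
the axes. The edge length of $Q$ is $\ell(Q)$, and $tQ$ is its concentric dilate.
We write $u_Q:=\fint_Qu$ and $\upsilon(E):=\int_E\upsilon$, and $|\cdot|_\infty$
is the maximum norm. Unless stated otherwise, the constants $c,C$ and those
implicit in $\lesssim$ and $\sim$ may depend on $n,k,q,\gamma$, and $X$, but not
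on functions, sequences, cubes, or $\lambda$.

\section{Ball Banach Function Spaces and the Testing Condition}\label{s2}

\subsection{Preliminaries}\label{ss-pre}

Following \cite{SHYY}, a \emph{BBF space} is a Banach space $X$ of measurable
functions, with $\|F\|_X:=\infty$ for $F\notin X$, such that
\begin{itemize}
\item $|G|\le|F|$ almost everywhere implies $\|G\|_X\le\|F\|_X$;
\item $0\le F_m\uparrow F$ almost everywhere implies $\|F_m\|_X\uparrow\|F\|_X$;
\item for each ball $B$, $\one_B\in X$ and $\int_B|F|\le C_B\|F\|_X$.
\end{itemize}
Fatou's lemma holds in such a space. The \emph{associate space} $X'$ has the norm
$\|\psi\|_{X'}:=\sup_{\|F\|_X\le1}\int|F\psi|$, and $X''=X$ with equal norms
\cite[Remark 2.5]{HLYYZ}. We put $\|F\|_{X^{1/p}}:=\|\,|F|^{1/p}\|_X^p$. The norm
of $X$ is \emph{absolutely continuous} if $\|F\one_{E_j}\|_X\to0$ whenever
$F\in X$ and $\one_{E_j}\to0$ almost everywhere.

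The space $X$ is \emph{rearrangement invariant} if equimeasurable functions have
equal norms. In that case, the Hardy--Littlewood--P\'olya principle
\cite[Chapter 2, Section 4]{BS} gives, for $F,G\ge0$,
\begin{equation}\label{hlp}
\int(F-t)_+\le\int(G-t)_+\ \text{ for all }t>0
\quad\Longrightarrow\quad\|F\|_X\le\|G\|_X.
\end{equation}

Under (A) or (B), the operators $F\mapsto\fint_{B(\cdot,r)}F$ are bounded on $X$
uniformly in $r$. Indeed, they are dominated by $\M$, they are self-adjoint, and
they are averages of translations. Applying them to $\one_{B(\mathbf0,1)}$, we
get
\begin{equation}\label{balls}
\|\one_{B(\mathbf0,r)}\|_X\lesssim r^n\qquad(r\ge1).
\end{equation}
We use the inclusion $\dot W^{k,X}\subset W^{k,1}_{\rm loc}$
\cite[Proposition 2.12]{HLYYZ} and the following part of
\cite[Theorem 2.16]{HLYYZ}.

\begin{lemma}\label{dense}
Let $X$ have an absolutely continuous norm, and let the ball averages be
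uniformly bounded on $X$. Then the smooth functions $f$ with compactly supported
$\nabla^kf$ are dense in $\dot W^{k,X}$ for the semi-norm $\|\nabla^k\cdot\|_X$.
If $n\ge2$ or $\M$ is bounded on $X$, then $\Cc$ is dense as well.
\end{lemma}

\begin{remark}\label{rem-incl}
For $p=1$, \eqref{Hp} says that $\M$ is bounded on $X'$. For $p>1$, it implies
(A) by \cite[Lemma 2.7]{HLYYZ}.

Part (II) of \cite[Theorem 1.1]{HLYYZ} assumes instead that $\M$ is uniformly
bounded on $(X^{1/\theta_m})'$, where the $X^{1/\theta_m}$ are BBF spaces and
$\theta_m\to1$. This also implies that $\M$ is bounded on $X'$. To see this, take
finitely many balls $B_i$ and disjoint sets $E_i\subset B_i$, and let
$U\psi:=\sum_i\psi_{B_i}\one_{E_i}$. The adjoint of $U$ is uniformly bounded on
$X^{1/\theta_m}$ and preserves the class of bounded functions with bounded
support. For such a function $G$, $\|G\|_{X^{1/\theta_m}}\to\|G\|_X$. Hence the
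operators $U$ are uniformly bounded on $X'$, and they linearize $\M$.
\end{remark}

For a cube $R$, let $P_Rf$ be the polynomial of degree less than $k$ that has the
same moments of order less than $k$ on $R$ as $f$. The linear map $P_R$ fixes
such polynomials and satisfies (see \cite[Lemma 3.7]{HLYYZ})
\begin{equation}\label{proj}
\|P_Rf\|_{L^\infty(R)}\le C_0\fint_R|f|,\qquad C_0=C_0(n,k).
\end{equation}

\subsection{Equivalent Forms of the Testing Condition}

A point lies in at most $7^n$ of the sets $Q^\dagger$ of each size, and
\begin{equation}\label{shell}
\ell(Q)\le|x-y|_\infty\le4\ell(Q)\qquad(y\in Q,\ x\in Q^\dagger).
\end{equation}
Moreover, for any $x\ne y$ there is $Q\in\D$ with $y\in Q$ and $x\in Q^\dagger$.
One can take the largest dyadic $Q\ni y$ with $x\notin3Q$.

By a \emph{sequence} we mean a family $a=\{a_R\}_{R\in\D}$ of nonnegative
numbers. Call a dyadic cube $R\subset Q$ \emph{active for $Q$} if
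$a_R\ell(R)^k>\ell(Q)^{k+b}$, and let $G_Q(a)$ be the union of these cubes. Put
\[
a^*:=\sup_{R\in\D}a_R\one_R,\qquad
T_r(a):=\left[\sum_{Q\in\D}\ell(Q)^{br}\frac{|G_Q(a)|}{|Q|}
\one_{Q^\dagger}\right]^{\frac1r}\quad(r>0).
\]
Note that $G_Q(a)=Q$ if $a_Q>\ell(Q)^b$. Also, $T_r(a)$ is the increasing limit
of its values on finitely supported truncations of $a$.

\begin{lemma}\label{equiv}
Condition {\rm(T)} is equivalent to each of the following:
\begin{enumerate}[\rm(i)]
\item $\|T_q(a)\|_X\lesssim\|a^*\|_X$ for every sequence $a$;
\item $\|T_q(a)\|_X\lesssim\|\sum_Ra_R\one_R\|_X$ for every finitely supported
sequence $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
To get (i) from (T), let $\Pi$ increase to the set of all pairs $(R,Q)$ with $R$
active for $Q$. To get (T) from (i), take
$a_R:=2\max_{Q:\,(R,Q)\in\Pi}\ell(Q)^{k+b}\ell(R)^{-k}$. Clearly (i) implies
(ii).

Assume (ii). By monotone convergence, it holds for all sequences, and it suffices
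to prove (i) for finitely supported $a$. For $i\in\Z$, let $\mathcal S_i$ consist
of the maximal cubes $S$ with $a_S>2^i$. Define
\[
a'_S:=\sum_{i:\,S\in\mathcal S_i}2^{i+1}
+2\ell(S)^b\one_{\{\ell(S)^b<2\inf_Sa^*\}}.
\]
Since $b\ne0$, summing two geometric series gives $\sum_Sa'_S\one_S\lesssim a^*$.
It remains to check that $G_Q(a)\subset G_Q(a')$.

Let $R$ be active for $Q$ with respect to $a$. Choose $i$ with
$2^i<a_R\le2^{i+1}$ and $S\in\mathcal S_i$ containing $R$. If $S\subset Q$, then
$a'_S\ell(S)^k\ge a_R\ell(R)^k$, so $R\subset S\subset G_Q(a')$. Otherwise
$Q\subset S$ and $\ell(Q)^b<a_R<2a_S\le2\inf_Qa^*$, so $G_Q(a')=Q$.
\end{proof}

\begin{lemma}\label{mono}
If $r>q$, then, for every sequence $a$,
\[
T_q(a)\lesssim F:=\sup_{Q\in\D}\ell(Q)^b
\left[\frac{|G_Q(a)|}{|Q|}\right]^{\frac1r}\one_{Q^\dagger}\le T_r(a).
\]
\end{lemma}

\begin{proof}
On $Q^\dagger$ we have $|G_Q(a)|/|Q|\le\min\{1,F^r\ell(Q)^{-br}\}$. Hence
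\[
T_q(a)^q\le7^n\sum_{j\in\Z}\min\{2^{jbq},F^r2^{jb(q-r)}\}\lesssim F^q.\qedhere
\]
\end{proof}

\section{Upper Estimates for Mean Oscillations}\label{s3}

In this section, fix $f\in\dot W^{k,X}$. Let $g:=|\nabla^kf|$ and
$u:=\nabla^{k-1}f$, regarded as a map into a real Euclidean space, so that
$|\nabla u|\sim g$. For any cube $R$, put
\[
\sigma(R):=\frac1{\ell(R)}\fint_R|u-u_R|.
\]
The Poincar\'e inequality and \eqref{proj} give
\begin{equation}\label{poin}
\ell(R)^{-k}\fint_R|f-P_Rf|\lesssim\sigma(R)\lesssim\fint_Rg.
\end{equation}
For the first bound, subtract from $f$ a polynomial $P$ with
$\nabla^{k-1}P=u_R$ and use the Poincar\'e inequality of order $k-1$. We also
have
\begin{equation}\label{compare}
\sigma(R)\le2\left[\frac{\ell(S)}{\ell(R)}\right]^{n+1}\sigma(S)
\qquad(R\subset S).
\end{equation}
We write $\sigma$ for the sequence $\{\sigma(R)\}_{R\in\D}$. For $\lambda>0$,
define the sequence $e^\lambda$ by
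\[
e^\lambda_R:=\lambda\ell(R)^b\one_{\{\sigma(3R)>\lambda\ell(R)^b\}}.
\]

\begin{theorem}\label{disc}
Assume {\rm(A)} or {\rm(B)}. Then
$\sup_{\lambda>0}\|(e^\lambda)^*\|_X\lesssim\|g\|_X$. If $X$ also satisfies
{\rm(T)}, then $\|T_q(\sigma)\|_X\lesssim\|g\|_X$.
\end{theorem}

\subsection{Packing Estimates}

We call a sequence $a$ \emph{packed} if, for some $K\ge1$ depending only on $n$,
$k$, and $b$,
\[
\sum_{R\in\mathcal F}a_R|R|\le K\int_{\bigcup_{R\in\mathcal F}KR}g
\quad\text{for every finite }\mathcal F\subset\D.
\]

\begin{lemma}\label{packed}
Suppose that $\M$ is bounded on $X'$ or that $X$ is rearrangement invariant. Then
$\|a^*\|_X\lesssim\|g\|_X$ for every packed sequence $a$.
\end{lemma}

\begin{proof}
We may assume that $a$ is finitely supported. In the first case, let
$0\le\psi\in X'$. If $\psi_R>s$, then $KR\subset\{\M\psi>cs\}$. Thus
\[
\int a^*\psi\le\int_0^\infty\sum_{R:\,\psi_R>s}a_R|R|\,ds
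\lesssim\int g\,\M\psi\lesssim\|g\|_X\|\psi\|_{X'},
\]
and the claim follows from $X''=X$.

In the second case, let $t>0$, $A:=2K^{n+1}$, and $\mathcal F:=\{R:a_R>At\}$.
Then
\[
\sum_{R\in\mathcal F}a_R|R|\le K\int(g-t)_++K^{n+1}t\sum_{R\in\mathcal F}|R|
\le K\int(g-t)_++\frac12\sum_{R\in\mathcal F}a_R|R|.
\]
Hence $\int(a^*/A-t)_+\le A^{-1}\sum_{R\in\mathcal F}a_R|R|\le\int(g-t)_+$, and
\eqref{hlp} applies.
\end{proof}

\begin{lemma}\label{coarea}
Let $\rho>1$, and let $\mathcal S$ be a finite family of cubes, any two of which
are nested or disjoint. Suppose that $0<\tau_R\le\ell(R)\sigma(R)$ for
$R\in\mathcal S$, and that $\tau_R\ge\rho\tau_S$ whenever $R,S\in\mathcal S$ and
$R\subsetneq S$. Then
\[
\sum_{R\in\mathcal S}\tau_R\ell(R)^{n-1}\le
C_{(n,k,\rho)}\int_{\bigcup_{R\in\mathcal S}R}g.
\]
\end{lemma}

\begin{proof}
For a component $v$ of $u$ and $s\in\R$, let
\[
\theta_{R,v}(s):=|R|^{-1}\min\{|R\cap\{v>s\}|,\,|R\cap\{v\le s\}|\}.
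\]
The layer cake formula gives
\[
\fint_R\fint_R|v(x)-v(y)|\,dx\,dy\le2\int_\R\theta_{R,v}(s)\,ds
\le4\sum_{i\in\N}2^{-i}|\{\theta_{R,v}>2^{-i}\}|.
\]
So, for a small $c=c(n,k)$ and each $R\in\mathcal S$, we can choose a component
$v$, an index $i\in\N$, and a measurable set
$I_R\subset\{\theta_{R,v}>2^{-i}\}$ with
\[
|I_R|=c\,2^{i(1-\frac1{2n})}\tau_R.
\]
Fix $N\in\N$ with $\rho^N\ge3$. Sort the cubes into classes according to $v$,
$i$, and the number of their strict ancestors in $\mathcal S$ modulo $N$.

Let $\mathcal C$ be one class. For $R\in\mathcal C$, put
\[
J_R:=I_R\setminus\bigcup\{I_S:\ S\in\mathcal C,\ S\supsetneq R\}.
\]
The removed sets have total measure at most $|I_R|\sum_{m\ge1}3^{-m}$, so
$|J_R|\ge|I_R|/2$. For fixed $s$, the cubes $R\in\mathcal C$ with $s\in J_R$ are
pairwise disjoint. By the relative isoperimetric inequality, the perimeter of
$\{v>s\}$ in the interior of each of them is
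$\gtrsim2^{-i(1-\frac1n)}\ell(R)^{n-1}$. Let $\Omega$ be the union of the
interiors of the cubes of $\mathcal S$. Integrating in $s$ and using the coarea
formula, we obtain
\[
2^{\frac i{2n}}\sum_{R\in\mathcal C}\tau_R\ell(R)^{n-1}
\lesssim\int_\R\operatorname{Per}(\{v>s\};\Omega)\,ds=\int_\Omega|\nabla v|.
\]
The number of classes with a given $i$ is bounded, and
$\sum_i2^{-i/(2n)}<\infty$. This proves the lemma.
\end{proof}

A local form of the inequality of \cite{CDDD} follows.

\begin{lemma}\label{cddd}
If $b\notin[-1,0]$, then $e^\lambda$ is packed, uniformly in $\lambda>0$.
\end{lemma}

\begin{proof}
The cubes $3R$, $R\in\D$, are the images under $x\mapsto3x$ of the cubes of the
shifted dyadic grids $\{2^j(m+(-1)^j\alpha+[0,1)^n)\}_{j,m}$, where
$\alpha\in\{0,\frac13,\frac23\}^n$. It is therefore enough to consider a finite
family $\mathcal F$ on which $e^\lambda>0$ and whose triples are pairwise nested
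or disjoint.

If $b<-1$, apply Lemma \ref{coarea} with $\tau_{3R}:=\lambda\ell(R)^{1+b}$ and
$\rho:=2^{-1-b}$. If $b>0$, then \eqref{poin} gives, for each maximal triple
$3S$,
\[
\sum_{R:\,3R\subset3S}\lambda\ell(R)^b|R|\lesssim\lambda\ell(S)^b|S|
\le\sigma(3S)|S|\lesssim\int_{3S}g.
\]
The maximal triples are disjoint, so we may sum over them.
\end{proof}

\begin{lemma}\label{defect}
There is $C_1=C_1(n)$ with the following property. Let $\Lambda\ge2$ be a power
of $2$, and let $\widehat R$ be the dyadic ancestor of $R$ with edge length
$\Lambda\ell(R)$. Then
\[
d_R:=\left[\sigma(3R)-C_1\Lambda\sigma(3\widehat R)\right]_+
\]
defines a packed sequence, with a constant that also depends on $\Lambda$.
\end{lemma}

\begin{proof}
Consider the nonnegative function
\[
W(x,h):=|u(x+h)-u(x)|+|u(x)-u(x-h)|-|u(x+h)-u(x-h)|.
\]
For any constant vector $z$, the triangle inequality yields
\begin{equation}\label{tri}
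2|u(x)-z|\le W(x,h)+2|u(x+h)-z|+2|u(x-h)-z|.
\end{equation}
Let $H_R:=\{h:\Lambda\ell(R)/4\le|h|<\Lambda\ell(R)/2\}$. For $x\in3R$ and
$h\in H_R$, the segment $[x-h,x+h]$ lies in the interior of $3\widehat R$. Take
$z:=u_{3\widehat R}$ and average \eqref{tri} over $3R\times H_R$. Since
$|3\widehat R|/|H_R|$ depends only on $n$, we get
\[
\fint_{3R}|u-u_{3R}|\le\fint_{3R}\fint_{H_R}W(x,h)\,dh\,dx
+C_1\fint_{3\widehat R}|u-u_{3\widehat R}|.
\]
Consequently,
\begin{equation}\label{dR}
d_R|R|\le C_{(n,\Lambda)}\int_{H_R}\int_{3R}W(x,h)\,dx\,\frac{dh}{|h|^{n+1}}.
\end{equation}

Let $\mathcal F\subset\D$ be finite, and let $\Omega$ be the union of the
interiors of $3\widehat R$, $R\in\mathcal F$. Put
\[
\omega(h):=\int_{\{x:\,[x,x+h]\subset\Omega\}}|u(x+h)-u(x)|\,dx
\le|h|\int_\Omega|\nabla u|.
\]
By the definition of $W$,
\[
0\le\int_{\{x:\,[x-h,x+h]\subset\Omega\}}W(x,h)\,dx\le2\omega(h)-\omega(2h).
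\]
A change of variables shows that, for $0<2\eps<N$,
\[
\int_{\eps<|h|<N}\frac{2\omega(h)-\omega(2h)}{|h|^{n+1}}\,dh
\le2\int_{\eps<|h|<2\eps}\frac{\omega(h)}{|h|^{n+1}}\,dh\lesssim\int_\Omega g.
\]
The sets $3R\times H_R$ have overlap at most $3^n$. Summing \eqref{dR}, we
conclude that $\sum_{R\in\mathcal F}d_R|R|\lesssim\int_\Omega g$. Since
$3\widehat R\subset5\Lambda R$, the sequence $d$ is packed.
\end{proof}

\subsection{Proof of Theorem \ref{disc}}

\begin{proof}[Proof of Theorem \ref{disc}]
By \eqref{poin}, $\sigma^*+(e^\lambda)^*\lesssim\M g$. Together with Lemma
\ref{equiv}, this proves the theorem under (A).

Assume (B). The first assertion follows from Lemmas \ref{cddd} and \ref{packed}.
For the second, we distinguish two cases.

\emph{Case 1)} $k\ge2$. By \eqref{compare}, $\sigma(R)\le C_2\sigma(3R)$ with
$C_2:=2\cdot3^{n+1}$. Fix $\Lambda\ge2C_1$ as in Lemma \ref{defect}, and let
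\[
\lambda_0:=(2C_2\Lambda^{n+1})^{-1},\qquad
a:=2C_2d+2\lambda_0^{-1}e^{\lambda_0}.
\]
This sequence is packed. By Lemmas \ref{equiv} and \ref{packed}, it suffices to
show that $G_Q(\sigma)\subset G_Q(a)$ for all $Q\in\D$.

Let $R_0\subset Q$ satisfy $\sigma(R_0)\ell(R_0)^k>\ell(Q)^{k+b}$. Let $R$ be the
largest dyadic cube with $R_0\subset R\subset Q$ and
$C_2\sigma(3R)\ell(R)^k>\ell(Q)^{k+b}$.

If $\widehat R\subset Q$, maximality gives
$\Lambda^k\sigma(3\widehat R)<\sigma(3R)$. Since $k\ge2$, it follows that
$\sigma(3R)\le2d_R$, and hence $R_0\subset R\subset G_Q(a)$.

Otherwise $\ell(Q)<\Lambda\ell(R)$. Then \eqref{compare} and
$C_2\sigma(3R)>\ell(Q)^b$ give $\sigma(3Q)>\lambda_0\ell(Q)^b$. Hence
$a_Q\ge2\ell(Q)^b$ and $G_Q(a)=Q$.

\emph{Case 2)} $k=1$. It suffices to estimate $T_q(\sigma\one_{\mathcal E})$
uniformly over finite sets $\mathcal E\subset\D$. For $R\in\mathcal E$, put
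\[
t_R:=\begin{cases}
\ell(R)\sigma(R)\one_{\{\sigma(R)>\ell(R)^b\}}&\text{if }b>0,\\
\min\{\ell(R)\sigma(R),\,2\ell(R)^{1+b}\}&\text{if }b<-1,
\end{cases}
\]
and put $t_R:=0$ for $R\notin\mathcal E$. If $t_R>0$, let $\tau_R$ be the power
of $2$ with $\tau_R<t_R\le2\tau_R$. Otherwise let $\tau_R:=0$. Let $\mathcal S$
consist of the cubes $S\in\D$ with $\tau_S>\tau_{S'}$ for all dyadic
$S'\supsetneq S$. Define
\[
a_S:=\frac{\tau_S}{\ell(S)}\one_{\mathcal S}(S),\qquad
\overline a_Q:=\max_{S\supset Q}a_S.
\]
Lemma \ref{coarea} with $\rho=2$ shows that $a$ is packed, and clearly
$(\overline a)^*=a^*$. As in Case 1, it is enough to prove that
$G_Q(\sigma\one_{\mathcal E})\subset G_Q(C\overline a)$.

Let $R\in\mathcal E$, $R\subset Q$, and $\ell(R)\sigma(R)>\ell(Q)^{1+b}$. In both
ranges of $b$, we then have $t_R>\ell(Q)^{1+b}$. The largest dyadic $S\supset R$
with $\tau_S\ge\tau_R$ belongs to $\mathcal S$, and $2\tau_S>\ell(Q)^{1+b}$. If
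$S\subset Q$, then $R\subset S\subset G_Q(2a)$.

Suppose that $Q\subset S$. If $b>0$, then
$\ell(Q)^b\le\ell(S)^b<\sigma(S)\le2a_S$. If $b<-1$, then
$\ell(Q)^{1+b}<2\tau_S\le4\ell(S)^{1+b}$. This forces $\ell(S)\lesssim\ell(Q)$,
so $\ell(Q)^b<2\tau_S/\ell(Q)\lesssim a_S$. In either situation
$G_Q(C\overline a)=Q$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

In this section, $d\nu(h):=|h|^{\gamma-n}\,dh$. For $t\ge0$, polar coordinates
give $\nu(\{h:|h|^b\le t\})\sim t^q$. We fix $\varphi\in\Cc$ that equals $1$ on
$\{|z|_\infty\le\frac1{4k}\}$ and is supported in $\{|z|_\infty<\frac1{2k}\}$.

\subsection{The Lower Estimate and the Necessity}

\begin{proof}[Proof of Theorem \ref{main}(I)]
Let $f\in\dot W^{k,X}$ and $r:=\lambda^{-1/b}$, so that $r\to0$ as
$\lambda\to L_\gamma$. The substitution $h=rz$ gives
\begin{equation}\label{scale}
[\Phi_\lambda f(x)]^q=\nu\left(\left\{z:\ r^{-k}|\Delta^k_{rz}f(x)|>|z|^{k+b}
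\right\}\right),
\end{equation}
and polar coordinates give
\begin{equation}\label{psi}
[\Psi f(x)]^q=\nu\left(\left\{z:\ |\partial_z^kf(x)|>|z|^{k+b}\right\}\right).
\end{equation}
For almost every $(x,h)$,
\begin{equation}\label{rep}
\Delta_h^kf(x)=\int_{[0,1]^k}\partial_h^kf(x+(s_1+\dots+s_k)h)\,ds.
\end{equation}
Hence $r^{-k}\Delta_{rz}^kf(x)\to\partial_z^kf(x)$ in
$L^1_{\rm loc}(\R^n\times\R^n)$, and so almost everywhere along a sequence
$r\to0$. Fatou's lemma, for $\nu$ and then for $X$, yields
$\|\Psi f\|_X\le\sup_\lambda\|\Phi_\lambda f\|_X$. Now $\Psi f$ is a continuous,
positively homogeneous function of $\nabla^kf$ that vanishes only at zero. Thus
$\Psi f\sim|\nabla^kf|$, which proves the lower estimate.

Assume now the upper estimate on $\Cc$. We verify Lemma \ref{equiv}(ii). Let $a$
be finitely supported. Put $\varphi_R:=\varphi((\cdot-c_R)/\ell(R))$, where $c_R$
is the center of $R$. For independent uniform signs $\eps_R$ and a constant $C_3$
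to be chosen, let
\[
f_\eps:=C_3\sum_R\eps_Ra_R\ell(R)^k\varphi_R,\qquad\text{so that}\qquad
|\nabla^kf_\eps|\lesssim\sum_Ra_R\one_R.
\]
Fix $x$. Let $H_x$ be the set of all $h$ such that $x+kh\in\frac1{2k}R$ for some
$Q$ with $x\in Q^\dagger$ and some $R$ active for $Q$. This set is bounded and
stays away from the origin, so $\nu(H_x)<\infty$. By \eqref{shell}, each such $h$
satisfies $|h|\sim\ell(Q)$ and arises from at most three cubes $Q$. The maximal
active cubes for $Q$ partition $G_Q(a)$. Therefore
\begin{equation}\label{Hx}
\nu(H_x)\gtrsim[T_q(a)(x)]^q.
\end{equation}

Let $h$, $R$, and $Q$ be as above. Since $|h|_\infty\ge\ell(R)/k$, the points
$x+jh$ with $j<k$ lie outside the support of $\varphi_R$. So
$\Delta_h^k\varphi_R(x)=1$. Reversing $\eps_R$ thus changes
$\Delta_h^kf_\eps(x)$ by
\[
2C_3a_R\ell(R)^k>2C_3\ell(Q)^{k+b}\ge2|h|^{k+b},
\]
provided that $C_3$ is large. Hence $|\Delta_h^kf_\eps(x)|>|h|^{k+b}$ with
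probability at least $\frac12$.

The random variable $Z:=\nu(\{h\in H_x:|\Delta_h^kf_\eps(x)|>|h|^{k+b}\})$
therefore satisfies $Z\le\nu(H_x)$ and $\mathbb EZ\ge\nu(H_x)/2$. It follows that
$Z\ge\nu(H_x)/4$ with probability at least $\frac14$. By \eqref{Hx},
$T_q(a)\lesssim\mathbb E\,\Phi_1f_\eps$ pointwise. We conclude that
\[
\|T_q(a)\|_X\lesssim\mathbb E\|\Phi_1f_\eps\|_X
\lesssim\Big\|\sum_Ra_R\one_R\Big\|_X.\qedhere
\]
\end{proof}

\subsection{The Sufficiency}

We need the following standard good-$\lambda$ estimate; compare \cite{FS,DS}.

\begin{lemma}\label{good}
Let $A:=2^nC_0+1$, $f\in L^1_{\rm loc}$, and $Q\in\D$. For $s>0$, let $O(s)$ be
the union of the dyadic cubes $R\subset Q$ with $\fint_R|f-P_Rf|>s$. Then, for
$\eps\in(0,1)$,
\[
|\{y\in Q:\ |f(y)-P_Qf(y)|>s\}|\le\sum_{i=0}^\infty\eps^i|O(\eps A^{-i-1}s)|.
\]
\end{lemma}

\begin{proof}
Let $\phi:=f-P_Qf$. Let $\M_Q$ be the maximal operator over the dyadic subcubes
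of $Q$, and put $m(s):=|\{\M_Q\phi>s\}|\le|Q|$. By iteration, it suffices to show
that
\[
m(As)\le\eps\,m(s)+|O(\eps s)|.
\]
If $s<\fint_Q|\phi|$, this holds because $O(\eps s)=Q$. Otherwise, let $R$ be a
maximal dyadic subcube of $Q$ with $\fint_R|\phi|>s$. Then
$\fint_R|\phi|\le2^ns$, so $|P_R\phi|\le(A-1)s$ on $R$. Since
$\phi-P_R\phi=f-P_Rf$, the weak type $(1,1)$ of $\M_R$ gives
\[
|R\cap\{\M_Q\phi>As\}|\le|\{\M_R(f-P_Rf)>s\}|\le\frac{|R|}s\fint_R|f-P_Rf|.
\]
This is at most $\eps|R|$ unless $R\subset O(\eps s)$. It remains to sum over
$R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(II)(i)]
Assume (T). By (I) and the identity $\Phi_\lambda f=\lambda\Phi_1(f/\lambda)$, we
only have to prove $\|\Phi_1f\|_X\lesssim\|g\|_X$. We use the notation of Section
\ref{s3}.

Let $x$ be a Lebesgue point of $f$ and let $h\ne\mathbf0$. Choose $Q_0\in\D$ with
$x\in Q_0$ and $2k|h|<\ell(Q_0)\le4k|h|$. For $1\le j\le k$, choose $Q_j\in\D$
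with $x+jh\in Q_j$ and $x\in Q_j^\dagger$. By \eqref{shell}, all the cubes
$Q_0,\dots,Q_k$ lie in $3Q_0$ and have edge length $\sim|h|$. By \eqref{proj} and
\eqref{poin},
\[
\|P_{Q_j}f-P_{3Q_0}f\|_{L^\infty(Q_j)}\lesssim\ell(Q_0)^k\sigma(3Q_0).
\]
In the same way, telescoping over the dyadic cubes that contain $x$ gives
\[
|f(x)-P_{Q_0}f(x)|\lesssim\sum_{R\in\D:\,x\in R\subset Q_0}\ell(R)^k\sigma(3R).
\]
Since $\Delta_h^kP_{3Q_0}f=0$, we obtain
\[
|\Delta_h^kf(x)|\lesssim\sum_{R\in\D:\,x\in R\subset Q_0}\ell(R)^k\sigma(3R)
+\sum_{j=1}^k|(f-P_{Q_j}f)(x+jh)|.
\]
Let $c>0$ be small, and put
$E_Q:=\{y\in Q:|f(y)-P_Qf(y)|>c\,\ell(Q)^{k+b}\}$. If
$|\Delta_h^kf(x)|>|h|^{k+b}$, then one of the following occurs:
\begin{enumerate}[\rm(a)]
\item for some $i\ge0$, the dyadic cube $R\ni x$ with $\ell(R)=2^{-i}\ell(Q_0)$
satisfies
\[
\ell(R)^k\sigma(3R)>c\,2^{-i/2}\ell(Q_0)^{k+b};
\]
\item $x+jh\in E_{Q_j}$ for some $j\in\{1,\dots,k\}$.
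\end{enumerate}

In case (a), $\sigma(3R)>\lambda_i\ell(R)^b$ with
$\lambda_i:=c\,2^{i(k+b-\frac12)}$. Hence
\[
|h|^b\sim\ell(Q_0)^b=c^{-1}2^{-i(k-\frac12)}e_R^{\lambda_i}
\lesssim V(x):=\sum_{m=0}^\infty2^{-\frac m2}(e^{\lambda_m})^*(x).
\]
The set of these $h$ has $\nu$-measure $\lesssim V(x)^q$. In case (b), we
substitute $y=x+jh$. Altogether,
\[
(\Phi_1f)^q\lesssim V^q+\sum_{Q\in\D}\ell(Q)^\gamma\frac{|E_Q|}{|Q|}
\one_{Q^\dagger}\quad\text{almost everywhere}.
\]
By Lemma \ref{good} with $\eps:=(4A)^{-q}$ and by \eqref{poin},
\[
|E_Q|\le\sum_{i=0}^\infty(4A)^{-iq}|G_Q(CA^i\sigma)|.
\]
It follows that
\[
\Phi_1f\lesssim V+\left[\sum_{i=0}^\infty(4A)^{-iq}T_q(CA^i\sigma)^q
\right]^{\frac1q}
\lesssim V+\sum_{i=0}^\infty(2A)^{-i}T_q(CA^i\sigma).
\]
Theorem \ref{disc} gives $\|V\|_X\lesssim\|g\|_X$. Applied to $CA^if$, it also
gives $\|T_q(CA^i\sigma)\|_X\lesssim A^i\|g\|_X$. Summing over $i$ completes the
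proof.
\end{proof}

\subsection{The Limiting Formula}

\begin{proof}[Proof of Theorem \ref{main}(II)(ii)]
We divide the proof into four steps. In Steps 2--4, the constants may depend on
$f$.

\emph{Step 1: the set of $f$ with $\Phi_\lambda f\to\Psi f$ in $X$ is closed.}
Let $f,f_1\in\dot W^{k,X}$ and $\delta\in(0,\frac12)$. Splitting $\lambda$ as
$(1-\delta)\lambda+\delta\lambda$ in the level set gives
\[
\Phi_\lambda f\le(1-\delta)^{-2}\Phi_{(1-\delta)\lambda}f_1
+C_\delta\Phi_{\delta\lambda}(f-f_1).
\]
Exchanging $f$ and $f_1$ gives
\[
\Phi_\lambda f\ge(1-\delta)^2\Phi_{\lambda/(1-\delta)}f_1
-C_\delta\Phi_{\delta\lambda/(1-\delta)}(f-f_1).
\]
By continuity and homogeneity,
$|\Psi f-\Psi f_1|\le\delta|\nabla^kf_1|+C_\delta|\nabla^k(f-f_1)|$. If the
convergence holds for $f_1$, these inequalities and \eqref{bsvy} imply
\[
\limsup_{\lambda\to L_\gamma}\|\Phi_\lambda f-\Psi f\|_X
\lesssim\delta\|\nabla^kf_1\|_X+C_\delta\|\nabla^k(f-f_1)\|_X.
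\]
Letting $f_1\to f$ and then $\delta\to0$ proves the claim.

\emph{Step 2: convergence on balls.} Let $f$ be smooth, with $\nabla^kf$
supported in $B(\mathbf0,\rho)$, where $\rho\ge1$. By \eqref{rep}, the sets in
\eqref{scale} lie in $\{|z|^b\le C\}$, which has finite $\nu$-measure. The set
$\{z\ne\mathbf0:|\partial_z^kf(x)|=|z|^{k+b}\}$ is null, because it meets each
ray at most once. By \eqref{scale}, \eqref{psi}, and dominated convergence,
$\Phi_\lambda f\to\Psi f$ pointwise and boundedly. Since the norm is absolutely
continuous, the convergence holds in $X$ on each ball. Thus
$\Phi_\lambda f\to\Psi f$ in $X$ if and only if
\begin{equation}\label{tail}
\|\one_{\{|x|>2\rho\}}\Phi_\lambda f\|_X\to0.
\end{equation}

\emph{Step 3: bounds for the tail.} Let $|x|>2\rho$. If $\Delta_h^kf(x)\ne0$,
then $|h|\ge|x|/(2k)$ by \eqref{rep}. If $b>0$, it follows from
$|\Delta_h^kf|\lesssim|h|^k$ that the tail vanishes for large $\lambda$. If
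$b<0$, it follows that
\begin{equation}\label{tail1}
\Phi_\lambda f(x)\lesssim\lambda|x|^b.
\end{equation}

Suppose that $f$ itself is supported in $B(\mathbf0,\rho)$. Then
$\Delta_h^kf(x)\ne0$ forces $x+jh\in B(\mathbf0,\rho)$ for some $j\ge1$. These
$h$ satisfy $|h|\sim|x|$ and form a set of Lebesgue measure $\lesssim1$. Since
$f$ is bounded,
\begin{equation}\label{tail2}
\Phi_\lambda f(x)\lesssim\lambda|x|^{b-\frac nq}
\one_{\{\lambda|x|^{k+b}\le C\}}.
\end{equation}
Conversely, for large $|x|$ we have $\Delta_h^k\varphi(x)=1$ whenever
$|x+kh|_\infty\le\frac1{4k}$. Hence
\begin{equation}\label{tail3}
\Phi_\lambda\varphi(x)\gtrsim\lambda|x|^{b-\frac nq}
\one_{\{\lambda|x|^{k+b}\le c\}}\quad\text{for large }|x|.
\end{equation}

\emph{Step 4: conclusion.} If $b>0$, then \eqref{lim} follows from Steps 1--3 and
Lemma \ref{dense}. If $n=1$ and $b<-1$, the same is true, because \eqref{tail1}
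and \eqref{balls} give \eqref{tail}. In all the remaining cases, $n\ge2$ or (A)
holds, so $\Cc$ is dense. It is then enough to check \eqref{tail} using
\eqref{tail2}, as $\lambda\to0^+$.

If $k+b\le0$, apply \eqref{bsvy} and \eqref{tail3} with one small $\lambda$. This
shows that $|x|^{b-n/q}\one_{\{|x|>1\}}\in X$. So the norm in \eqref{tail} is
$O(\lambda)$.

If $-k<b<0$, let $\eta(r):=r^{-k-n/q}\|\one_{B(\mathbf0,r)}\|_X$. By
\eqref{tail2}, the norm in \eqref{tail} is at most a constant times
\[
\sum_{\{j\in\N:\ \lambda2^{j(k+b)}\le C\}}\lambda2^{j(k+b)}\eta(2^j).
\]
Under \eqref{growth}, this tends to $0$. This proves the sufficiency.

Finally, suppose that $-k<b<0$ and that \eqref{lim} holds. Use \eqref{tail} and
\eqref{tail3} with $\lambda:=cr^{-k-b}$ to get
\[
r^{-k-\frac nq}\|\one_{B(\mathbf0,r)\setminus B(\mathbf0,r/2)}\|_X\to0
\qquad(r\to\infty).
\]
Summing over dyadic annuli gives \eqref{growth}.
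\end{proof}

\subsection{The Role of the Assumptions}

\begin{proposition}\label{counter}
Let $k\in\N$ and $q\in(0,\infty)$. The upper estimate in \eqref{bsvy} fails on
$\Cc$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $X=L^1$ and $\gamma\in[-q,0)$;
\item $n=2$, $X=L^{\vec r}$ with $\vec r=(2,1)$, and $\gamma\ne0$.
\end{enumerate}
\end{proposition}

Both spaces are translation invariant and have absolutely continuous norms. By
Proposition \ref{mixedT}, they satisfy (T) for $q\le1$ and all $k$ and $\gamma$.
For $k=q=1$, part (i) is due to \cite{BSVY}, and we adapt the Cantor construction
used there.

\begin{proof}
Let $\mu$ be a probability measure on $[0,1]$. Let $\zeta\in\Cc(\R)$ equal $1$ on
$[-1,3k+1]$, and put $\phi(y):=\zeta(y)\int(y-z)_+^{k-1}\,d\mu(z)$. Then
$\phi^{(k)}$ is a finite measure. Let $B_k$ be the $k$-fold convolution power of
$\one_{(0,1)}$. It is nonnegative and is bounded away from zero on
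$[\frac16,\frac34]$. For $z\in[0,1]$, $t\in(0,1]$, and $s\in(2t,3t)$, we therefore
have
\begin{equation}\label{spline}
\Delta_s^k\phi(z-t)=(k-1)!\,s^{k-1}\int B_k\Big(\frac{y-z+t}s\Big)\,d\mu(y)
\gtrsim t^{k-1}\mu\left(\left[z-\tfrac t2,z+\tfrac t2\right]\right).
\end{equation}

(i) Let $d:=1+b\in[0,1)$. If $d=0$, let $\mu:=\delta_0$. Otherwise, let $\mu$ be
the natural measure on the symmetric Cantor set with ratio $2^{-1/d}$. For
$z\in\operatorname{supp}\mu$, the right-hand side of \eqref{spline} is
$\gtrsim t^{k+b}$.

Let $f(x):=\phi(x_1)\prod_{i\ge2}\zeta(x_i)$. Using
$h\in(2t,3t)\times(0,t)^{n-1}$, we see that, for a small $c$,
\[
\Phi_cf(z-t,x')\gtrsim t^b\qquad
(z\in\operatorname{supp}\mu,\ t\in(0,1],\ x'\in(0,1)^{n-1}).
\]
If $d=0$, this is not integrable. If $d>0$, let $z$ run over the right endpoints
of the gaps. The gaps of generation $m$ contribute $\gtrsim2^m(2^{-m/d})^d=1$ to
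the integral. So $\Phi_cf\notin L^1$ in both cases. On the other hand, the
mollifications of $f$ are bounded in $\dot W^{k,1}$ and converge to $f$ almost
everywhere. By Fatou's lemma, the upper estimate fails for them.

(ii) Let $\mu:=\delta_0$ and
\[
F(\alpha,y):=\left[\nu\left(\{h\in\R^2:\
|\alpha\Delta_{h_2}^k\phi(y)|>|h|^{k+b}\}\right)\right]^{1/q}.
\]
Suppose that the upper estimate holds. Apply it with $\lambda=1$ to
$\chi(\eps x_1)\phi_\delta(x_2)$, where $\chi\in\Cc(\R)$ and $\phi_\delta$ is a
mollification of $\phi$. Replace $x_1$ by $x_1/\eps$ on both sides. Then let
$\eps\to0$ and afterwards $\delta\to0$. Fatou's lemma gives
\begin{equation}\label{contra}
\int_\R\left[\int_\R F(\chi(x_1),x_2)^2\,dx_1\right]^{\frac12}dx_2
\lesssim\|\chi\|_{L^2(\R)}.
\end{equation}
Another application of Fatou's lemma extends this to all $\chi\in L^2(\R)$.

Let $\alpha_m:=C2^{-m(1+b)}$ with $C$ large. By \eqref{spline},
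$F(\alpha_m,y)\gtrsim2^{-mb}$ for $-2^{-m}<y<-2^{-m-1}$. Take
$\chi:=\sum_{m=1}^N\alpha_m\one_{J_m}$, where the $J_m$ are disjoint intervals of
length $\alpha_m^{-2}$. Then \eqref{contra} yields $N\lesssim\sqrt N$, which is
false for large $N$.
\end{proof}

\section{Applications to Specific Function Spaces}\label{s5}

\subsection{Weighted Lebesgue Spaces}

\begin{lemma}\label{twow}
Let $1\le p\le q$ and $D:=p(k+\frac nq)$. Assume that $d<D$, or that $d=D$ and
$b\ne-k$. Let $\psi,w\ge0$ satisfy $\psi(7Q)\le[\ell(Q)/\ell(R)]^dw(R)$ for all
dyadic cubes $R\subset Q$. Then, for every sequence $a$,
\[
\int T_q(a)^p\psi\lesssim\int\Big(\sum_Ra_R\one_R\Big)^pw.
\]
\end{lemma}

\begin{proof}
Since $p/q\le1$, the left-hand side is at most
\[
\sum_R\sum_Q\ell(Q)^{bp}\left[\frac{\ell(R)}{\ell(Q)}\right]^{\frac{np}q}\psi(7Q)
\le\sum_R\frac{w(R)}{\ell(R)^{kp}}\sum_Q\ell(Q)^{(k+b)p}
\left[\frac{\ell(R)}{\ell(Q)}\right]^{D-d}.
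\]
Here $Q$ runs over the dyadic cubes containing $R$ with
$\ell(Q)^{k+b}<a_R\ell(R)^k$. Under either assumption, the inner sum is dominated
by a geometric series and is $\lesssim[a_R\ell(R)^k]^p$. Finally,
$\sum_Ra_R^p\one_R\le(\sum_Ra_R\one_R)^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
The BBF space $L^p_\upsilon$ satisfies (A) if $p>1$ and (B) if $p=1$. The
sufficiency follows from Lemma \ref{twow} with $\psi:=\upsilon$ and
$w:=C\upsilon$, Lemma \ref{equiv}, and Theorem \ref{main}.

Conversely, assume \eqref{bsvy}, so that (T) holds. Let $R\in\D$, and let $R_j$
be its ancestor with edge length $2^j\ell(R)$. As $\upsilon$ is doubling,
$\upsilon(R_j^\dagger)\sim\upsilon(R_j)$, and \eqref{doub} is equivalent to
$\upsilon(R_j)\lesssim2^{jd}\upsilon(R)$ for all $R$ and $j$. Testing with the
single pair $(R,R_j)$ gives this inequality with $d=D$. This proves (i).

If $b=-k$, test with the pairs $(R,R_j)$, $0\le j\le N$, and let $N\to\infty$. By
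\eqref{shell}, the sets $R_j^\dagger$ have bounded overlap. Hence
\[
\sum_{j=0}^\infty2^{-jD}\upsilon(R_j)\le C\upsilon(R).
\]
Put $t_j:=\sum_{i\ge j}2^{-iD}\upsilon(R_i)$. Applying the last inequality to
$R_j$ gives $t_j\le C(t_j-t_{j+1})$. So
$2^{-jD}\upsilon(R_j)\le t_j\le C(1-C^{-1})^j\upsilon(R)$. This is \eqref{doub}
with some $d<D$.
\end{proof}

\subsection{Lebesgue Spaces and the Spaces Satisfying \eqref{Hp}}

\begin{proof}[Proof of Corollary \ref{cor}]
By Remark \ref{rem-incl}, (A) or (B) holds. Let $Y:=X^{1/p}$, and assume first
that $q\ge p$. For $0\le\psi\in Y'$ and $R\subset Q$, we have
$\psi(7Q)\lesssim|Q|\inf_R\M\psi$. Moreover, $n\le D$ is equivalent to
$n(\frac1p-\frac1q)\le k$, and likewise for the strict inequalities. So Lemma
\ref{twow} applies with $d:=n$ and $w:=C\M\psi$. It gives
\[
\int T_q(a)^p\psi\lesssim\Big\|\sum_Ra_R\one_R\Big\|_X^p\|\psi\|_{Y'}.
\]
Now (T) follows from $Y''=Y$ and Lemma \ref{equiv}. If $q<p$, apply this argument
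to $T_p$ with the same $b$, for which $D=kp+n>n$, and then use Lemma \ref{mono}.
In both cases Theorem \ref{main} yields \eqref{bsvy}.

By \eqref{balls} for $Y$, $\|\one_{B(\mathbf0,r)}\|_X\lesssim r^{n/p}$ for
$r\ge1$. Thus \eqref{sub} implies \eqref{growth}, and hence \eqref{lim}. (Here,
as in Theorem \ref{main}, \eqref{lim} is asserted for spaces with an absolutely
continuous norm.)

For $X=L^p$, the negative assertions follow from Theorem \ref{weights} with
$\upsilon\equiv1$ and from Proposition \ref{counter}(i).
\end{proof}

\begin{remark}
Let $X=L^p$, $n(\frac1p-\frac1q)=k$, and $\gamma\in\Gamma_{p,q}\cap(-kq,0)$. Then
\eqref{bsvy} holds but \eqref{growth} does not. In this case even the norms fail
to have the expected limit. Indeed, by \eqref{tail3}, $\Phi_\lambda\varphi$ keeps
a fixed amount of $L^p$ mass on the annulus where $\lambda|x|^{k+b}\sim1$.
Therefore
$\liminf_{\lambda\to0^+}\|\Phi_\lambda\varphi\|_{L^p}>\|\Psi\varphi\|_{L^p}$.
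\end{remark}

\subsection{Mixed-Norm Lebesgue Spaces}

Let $\M_i$ be the one-dimensional maximal operator in the variable $x_i$. Bagby's
theorem \cite{Bag} states that $\M_i$ is bounded on $L^{(r_1,\dots,r_i)}(\R^i)$
if $r_1,\dots,r_i\in(1,\infty)$. Put $\rho_i:=\min\{r_1,\dots,r_i\}$. It follows
that $\M_{i,s}F:=[\M_i(|F|^s)]^{1/s}$ is bounded on $L^{\vec r}$ whenever
$0<s<\rho_i$.

\begin{proposition}\label{mixedT}
Let $\vec r\in[1,\infty)^n$, and let $\kappa$ be as in Theorem \ref{mixed}. Then
$L^{\vec r}$ satisfies {\rm(T)} if $\kappa<k$, and does not if $\kappa>k$.
\end{proposition}

\begin{proof}
Let $\kappa<k$. Choose $r>q$ and $s_i\in(0,\min\{\rho_i,q\})$ such that
\[
\eps:=k-\sum_{i=1}^n\left(\frac1{s_i}-\frac1r\right)>0.
\]
The operator $\mathcal N:=\M_{n,s_n}\circ\dots\circ\M_{1,s_1}$ is bounded on
$L^{\vec r}$. Let $\|\cdot\|_{\vec s,Q}$ denote the mixed quasi-norm on $Q$ with
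normalized measures. Then $\|F\|_{\vec s,Q}\lesssim\mathcal NF$ on $7Q$.

Given a sequence $a$, let $G_j$ be the union of the cubes of edge length
$2^{-j}\ell(Q)$ that are active for $Q$. On $G_j$ we have $a^*>2^{jk}\ell(Q)^b$.
The embedding $\ell^{s_i}\subset\ell^r$, used in each variable, gives
\[
\ell(Q)^b\left(\frac{|G_j|}{|Q|}\right)^{\frac1r}
\le2^{j(k-\eps)}\ell(Q)^b\|\one_{G_j}\|_{\vec s,Q}
\lesssim2^{-j\eps}\mathcal N(a^*)\quad\text{on }7Q.
\]
Summing the $r$th powers over $j\ge0$ and using Lemma \ref{mono}, we get
$T_q(a)\lesssim\mathcal N(a^*)$. This proves (T).

Conversely, assume (T) and $\kappa>0$. The set $I:=\{i:\rho_i<q\}$ has the form
$\{i_0,\dots,n\}$. Split it into the maximal blocks $\{l,\dots,l+m-1\}$ on which
$\rho_i$ is constant. On such a block, $\rho_i=r_l$. Let $N$ be a power of $2$.
List the dyadic subcubes of $[0,1)^{m-1}$ of edge length $1/N$ as
$J_1,\dots,J_{N^{m-1}}$. In the variables of the block, define
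\[
G^{(l)}:=\bigcup_{j=1}^{N^{m-1}}[j,j+\tfrac1N)\times J_j,\qquad
U^{(l)}:=\bigcup_{j=1}^{N^{m-1}}[j,j+1)\times[0,1)^{m-1}.
\]
When $m=1$, the second factors are absent. The characteristic functions of these
sets have mixed norms $N^{-1/r_l}$ and $N^{(m-1)/r_l}$, respectively.

Let $G:=[0,1)^{i_0-1}\times\prod_lG^{(l)}$ and
$U:=[0,1)^{i_0-1}\times\prod_lU^{(l)}$. Test (T) with the pairs $(R,Q)$ for which
$Q\subset U$, $\ell(Q)=1$, $R\subset G\cap Q$, and $\ell(R)=1/N$. For each such
$Q$ we have $|G\cap Q|=N^{-\#I}$, and the sets $Q^\dagger$ cover the translate
$U+(2,0,\dots,0)$. Hence
\[
N^{-\#I/q}\|\one_U\|_{L^{\vec r}}\lesssim N^k\|\one_G\|_{L^{\vec r}}.
\]
This says that $N^\kappa\lesssim N^k$, so $\kappa\le k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
For $\vec r\in(1,\infty)^n$, the space $L^{\vec r}$ has an absolutely continuous
norm. It satisfies (A), because $\M\lesssim\M_n\circ\dots\circ\M_1$. If
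$\kappa<k$, then $\sum_i1/r_i\le\kappa+n/q<k+n/q$, so \eqref{growth} holds. The
theorem now follows from Proposition \ref{mixedT} and Theorem \ref{main}.
\end{proof}

\end{document}
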